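\documentclass[a4paper,leqno,11pt]{amsart}

\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\CC{{\mathbb C}}
\newcommand\PP{{\mathbb P}}
\newcommand\ZZ{{\mathbb Z}}
\newcommand\AAA{{\mathcal A}}
\newcommand\EEE{{\mathcal E}}
\newcommand\FFF{{\mathcal F}}
\newcommand\GGG{{\mathcal G}}
\newcommand\III{{\mathcal I}}
\newcommand\OOO{{\mathcal O}}
\newcommand\VVV{{\mathcal V}}
\newcommand{\gr}{\operatorname{gr}}

\begin{document}

\title[Symplectic realizations and periods of symplectic leaves]{Symplectic realizations of Poisson varieties and periods of their leaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every complex Poisson variety with algebraic leaves is dominated by a symplectic variety, and that it is generically a Poisson reduction exactly when the transcendental periods of its leaves are constant. For projective Poisson manifolds with log canonical leaves, we prove that the monodromy on the second cohomology of the leaves is virtually unipotent, and deduce a general existence theorem for reductions.
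\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

Let $X$ be a smooth irreducible complex algebraic variety, and let $\pi$ be a Poisson structure on $X$ of generic rank $2r>0$ and corank $q=\dim X-2r$. On the open set where the rank is $2r$, the Hamiltonian vector fields $H_g=\{g,\,\cdot\,\}$ span a foliation $\FFF$. Its leaves carry the symplectic form $\omega$ determined by
\begin{equation}\label{om}
\omega(H_g,\,H_h)\,=\,\{g,\,h\}.
\end{equation}
We say that $X$ has \emph{algebraic leaves} if $\FFF$ is given by the fibers of a rational map $f:X\dashrightarrow T$. This is the case for the moduli spaces of sheaves studied in \cite{BM} and \cite{MPS}, with the Poisson structures of \cite{Bo}.

An \emph{algebraic symplectic realization} of $X$ is a surjective Poisson submersion $M\to X$ from an algebraic symplectic variety. If there is one with isotropic fibers, then $X$ is called a \emph{Poisson reduction}. Realizations always exist in the differentiable category \cite{Kar}, \cite{We} and in the holomorphic category \cite{BX}. Those constructions integrate vector fields, so they do not produce algebraic varieties. Biswas and Markushevich \cite{BM} asked when a Poisson variety is the reduction of a symplectic one, and showed that the relative Jacobians of smooth curves on a Poisson surface, transversal to a smooth anticanonical divisor, are such reductions. Algebraic realizations are also known for Hilbert schemes of points on Poisson surfaces \cite{MPS}. Both results use the modular meaning of the points of $X$.

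Here we answer the question, at the generic point, for all Poisson varieties with algebraic leaves. The answer depends only on the periods of $\omega$.

In Section \ref{real} we prove that some dense open subset of $X$ always has an algebraic symplectic realization. We also prove that some dense open subset is a Poisson reduction if and only if the \emph{transcendental periods} of the leaves are constant. By this we mean that the cohomology class of $\omega$ on the fibers of $f$ becomes locally constant once a suitable divisor is removed from $X$ (Theorem \ref{th1}).

In Section \ref{log} we show that on a projective $X$ the periods are very rigid. Suppose that $\omega$ has logarithmic poles at the boundary of a general leaf, or equivalently that the normalized closure of the leaf, with its degeneracy divisor, is log canonical. Then the pure Hodge structures $\gr^W_iH^2$ of the leaves do not vary, the monodromy on $H^2$ is virtually unipotent, and the leading residues of $\omega$ are constant. The remaining variation of the class of $\omega$ determines the variation of the leaves. It follows that $X$ is generically a Poisson reduction whenever no logarithmic $2$-form on a leaf has lower weight than $\omega$, for example when $\omega$ is unique up to a scalar (Theorem \ref{th2}). So the phenomenon found in \cite{BM} is not special to moduli spaces.

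In Section \ref{ex} we show that neither hypothesis can be dropped. In particular, there is a Poisson structure on $\PP^6$ with algebraic leaves such that no dense open subset is a Poisson reduction. In Section \ref{cpt} we show that if $h^{2,0}(X)=0$, then no realization is birational to a projective symplectic manifold. The same argument proves that a Poisson subfield of the function field of a projective hyperk\"ahler manifold has either zero bracket or finite index.

We do not settle the question in full. Our existence theorems concern an unspecified dense open subset, and we do not know whether realizations always exist when the leaves are not algebraic (see Remark \ref{open}).

\section{Realizations of a Poisson variety with algebraic leaves}\label{real}

Let $K=\CC(X)$, and let $k\subset K$ be the field of Casimir functions. It is algebraically closed in $K$, and $X$ has algebraic leaves exactly when $k$ has transcendence degree $q$. In that case, let $T$ be a smooth model of $k$ and $f:X\dashrightarrow T$ the induced map. We shrink $T$ freely. Every dense open subset of $X$ contains a dense open subset $U$ on which $\pi$ has rank $2r$, and for which $f:U\to T$ is a smooth morphism and a topological fiber bundle. We write $(U_t,\,\omega_t)$ for its fibers.

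\begin{defn}
The transcendental periods of the leaves of $X$ are \emph{constant} if, for some $U$ as above, the class $[\omega_t]\in H^2(U_t,\,\CC)$ is locally constant in $t$.
\end{defn}

This property is inherited by every smaller $U$.

Part (1) of the following theorem is an algebraic form of Gotay's coisotropic embedding \cite{Go}. The link between isotropic realizations and the variation of the class of $\omega$ goes back to Dazord and Delzant \cite{DD}, who treat differentiable realizations with compact fibers. Part (2) rests on a Poincar\'e lemma for D-finite series; a lemma of this kind is used in \cite{CFLSW} to construct telescopers.

\begin{theorem}\label{th1}
Let $(X,\,\pi)$ be a Poisson variety. The following statements hold:
\begin{enumerate}
\item Some dense open subset of $X$ is a Poisson reduction if and only if $\omega$ is the restriction to $\FFF$ of a closed rational $2$-form on $X$.
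\item If $X$ has algebraic leaves, then some dense open subset of $X$ has an algebraic symplectic realization.
\item If $X$ has algebraic leaves, then some dense open subset of $X$ is a Poisson reduction if and only if the transcendental periods of the leaves are constant.
\end{enumerate}
\end{theorem}

\begin{proof}
\textbf{(1).}\, Let $\sigma$ be a closed rational $2$-form with $\sigma\vert_\FFF=\omega$. Shrink $X$ so that $\sigma$ is regular and $\pi$ has constant rank. Let $p:M\to X$ be the total space of the conormal bundle of $\FFF$, let $\theta$ be its tautological $1$-form, and put
$$\Omega\,=\,p^*\sigma+d\theta.$$
Take local analytic coordinates $(x,\,t)$ on $X$ in which the leaves are the level sets of $t=(t_1,\ldots,t_q)$. In the induced coordinates on $M$ we have $\Omega=\sigma+\sum du_i\wedge dt_i$. This form is closed and nondegenerate, and the fibers of $p$ are isotropic. For a function $g$ on $X$, \eqref{om} gives $\iota_{H_g}\sigma=-dg+\sum a_i\,dt_i$ for some functions $a_i$. Hence the Hamiltonian vector field of $p^*g$ is $H_g-\sum a_i\,\partial/\partial u_i$. It projects to $H_g$, so $p$ is a Poisson map.

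Conversely, let $p:(M,\,\Omega)\to X$ be a Poisson submersion with isotropic fibers, and put $\VVV=\ker dp$. The symplectic orthogonal $\VVV^\perp$ is spanned by the Hamiltonian fields of the functions $p^*g$. It is mapped onto $\FFF$, and $\Omega$ agrees with $p^*\omega$ on it. Since $\VVV\subset\VVV^\perp$, we have $\VVV^\perp=dp^{-1}(\FFF)$. Choose a locally closed subvariety $X'\subset M$ which is finite and \'etale, of degree $e$, over a dense open subset of $X$. Then $\Omega\vert_{X'}$ restricts to the pullback of $\omega$ on the pullback of $\FFF$. Its trace divided by $e$ is the required form $\sigma$.

\textbf{(2).}\, Choose a closed point of the generic fiber of $U\to T$, with residue field $k'$, and a regular system of parameters $x_1,\ldots,x_{2r}\in K$ at this point. Completion embeds $K$ in the fraction field $\widehat K$ of $k'[[x]]$. Write $\partial_i=\partial/\partial x_i$ and
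$$\omega\,=\,\sum_{i<j}\omega_{ij}\,dx_i\wedge dx_j,\qquad \pi\,=\,\sum_{i<j}\pi_{ij}\,\partial_i\wedge\partial_j .$$
The second formula defines a Poisson bracket on $\widehat K$ which extends that of $K$. Since $\omega$ is closed, we have $\omega_{ij}=\partial_i\lambda_j-\partial_j\lambda_i$, where
\begin{equation}\label{prim}
\lambda_j\,=\,\sum_{i<j}\int_0^{x_i}\omega_{ij}(0,\ldots,0,\,s,\,x_{i+1},\ldots,x_{2r})\,ds\ \in\ k'[[x]].
\end{equation}

Recall that a power series is \emph{D-finite} if its partial derivatives of all orders span a finite-dimensional vector space over $k'(x)$. Algebraic series are D-finite. By Lipshitz \cite{Li1}, \cite{Li2}, the D-finite series form a ring which is stable under setting a variable equal to zero and under Hadamard products. It is therefore stable under integration in $x_i$, which is the Hadamard product with $\sum_n x^n/(n_i+1)$ followed by multiplication by $x_i$. The $\omega_{ij}$ are algebraic over $k(x)$, so the $\lambda_j$ are D-finite.

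Let $L\subset\widehat K$ be the field generated by $K$, $k'$, the $\lambda_j$ and all their partial derivatives. By D-finiteness, $L$ is finitely generated over $\CC$. It is stable under the $\partial_i$, so it is a Poisson subfield. Thus $L$ is the function field of a Poisson variety $P$ of rank $2r$, with a dominant Poisson morphism $P\to X$. The symplectic foliation of $P$ is spanned by the $\partial_i$, and its leafwise symplectic form is the restriction of the exact rational $2$-form $d(\sum\lambda_j\,dx_j)$ on $P$. Shrink $P$ so that $P\to X$ is smooth and, by (1), so that $P$ has a realization $M\to P$. The composition $M\to X$ is a realization of its image.

\textbf{(3).}\, If $\omega$ has a closed extension which is regular on $U$, then $[\omega_t]$ is locally constant. In view of (1), it remains to prove the converse. By taking traces, it is enough to construct a closed extension on a generically finite cover of $U$. So we may assume that $U$ is affine, and we may replace $k$ by finite extensions and $T$ by the corresponding \'etale covers.

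By the Lefschetz theorem, after such an extension the generic fiber $U_k$ contains a smooth, geometrically connected affine curve $C_k$ with a rational point, whose first homology surjects onto that of $U_k$. Let
$$a\,:\,U_k\longrightarrow A_k,\qquad c\,:\,C_k\longrightarrow J_k$$
be the semi-abelian Albanese maps based at this point \cite{Se}. They induce isomorphisms on $H^1$ with complex coefficients. Hence the homomorphism $h:J_k\to A_k$ with $h\circ c=a\vert_{C_k}$ is surjective. A closed point of the generic fiber of $U_k\times_{A_k}J_k\to U_k$ gives a generically finite dominant morphism $\rho:U'_k\to U_k$ and a morphism $b:U'_k\to J_k$ with
$$h\circ b\,=\,a\circ\rho.$$
Spread these objects out over $T$. After extending $k$ again and shrinking, we may assume that they are all topological fiber bundles over $T$, that $U'$ and $T$ are smooth and affine, and that $U'\to T$ has connected fibers and a section.

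Denote by $R^i_U$, $R^i_C$, etc.\ the local systems on $T$ formed by the $i$-th cohomology groups of the fibers. The class $[\omega]$ lies in $H^0(T,\,R^2_U)$. Consider its differential
$$d_2[\omega]\,\in\,H^2(T,\,R^1_U)$$
in the Leray spectral sequence. Its image in $H^2(T,\,R^1_C)$ vanishes, because $R^2_C=0$. The map $\rho^*:R^1_U\to R^1_{U'}$ factors through the restriction to $C$, as follows:
$$R^1_U\,\simeq\,R^1_A\,\xrightarrow{\ h^*\ }\,R^1_J\,\simeq\,R^1_C\,\xrightarrow{\ b^*\circ(c^*)^{-1}\ }\,R^1_{U'}.$$
Therefore $d_2(\rho^*[\omega])=0$. Since $U'\to T$ has a section, all differentials with values in the row $H^\bullet(T,\,R^0_{U'})$ vanish; in particular $d_3(\rho^*[\omega])=0$. So $\rho^*[\omega]$ comes from $H^2(U',\,\CC)$.

By Grothendieck's comparison theorem, it comes from a closed algebraic $2$-form $\sigma$ on $U'$. The relative form $\sigma-\rho^*\omega$ has zero class on every fiber. Over the generic point of $T$ it is therefore the relative differential of an algebraic $1$-form $\beta$. Then $\sigma-d\beta$ is a closed rational extension of $\rho^*\omega$. This completes the proof.
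\end{proof}

\begin{remark}\label{open}
The proof of (2) applies whenever $\omega$ has a leafwise primitive whose coefficients, with all their derivatives along the leaves, generate a field of finite transcendence degree. When the leaves are not algebraic, the integrals \eqref{prim} need not have this property. We do not know whether some other primitive always does.
\end{remark}

\section{Periods of logarithmic leaves on a projective Poisson manifold}\label{log}

From now on, $X$ is smooth and projective. In this section it has algebraic leaves. Let $Y$ be the normalization of the closure of the graph of $f$ in $X\times T$. This closure is a Poisson subvariety, for the zero bracket on $T$, and the normalization of a Poisson variety is Poisson \cite{Kal}. So $\pi$ lifts to $Y$, and it is tangent to the fibers $Y_t$.

Let $U\subset Y$ be the preimage of the locus in $X$ where $\pi$ has rank $2r$. Shrinking $T$, we may assume that $Y\to T$ is flat, that $U_t$ is an entire symplectic leaf of $X$, and that $Y_t$ is the normalization of its closure. Choose a projective resolution $Z\to Y$ which is an isomorphism over $U$. After a further shrinking, we can arrange that $Z\to T$ is smooth and that $D=Z\setminus U$ is a relative simple normal crossing divisor.

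\begin{defn}
The leaves of $X$ are \emph{logarithmic} if $\omega_t\in H^0(Z_t,\,\Omega^2_{Z_t}(\log D_t))$ for general $t$.
\end{defn}

Let $\Delta_t$ be the anticanonical divisor of $Y_t$ defined by $\pi^r$. The leaves are logarithmic if and only if the pair $(Y_t,\,\Delta_t)$ is log canonical. Indeed, if $\omega_t$ is logarithmic then so is $\omega_t^r$, which says that the pair is log canonical. Conversely, if the pair is log canonical then $\Delta_t$ is reduced. So the closed form $\omega_t$ has simple, hence logarithmic, poles along $\Delta_t$, and it extends to a logarithmic form on $Z_t$ by \cite[Theorem 1.5]{GKKP}.

By \cite{De}, the mixed Hodge structure $H^2(U_t)$ has weights in $\{2,\,3,\,4\}$, the subspace $W_2$ is the image of $H^2(Z_t)$, and
$$F^3\,=\,0,\qquad F^2\,=\,H^0(Z_t,\,\Omega^2_{Z_t}(\log D_t)).$$
The \emph{weight} of a nonzero logarithmic $2$-form is the least $i$ for which its class lies in $W_i$. It is $2$ for a holomorphic form, $3$ for a form with poles but without double residues, and $4$ otherwise. Let $w$ be the weight of $\omega_t$ for general $t$.

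The next theorem is a holomorphic counterpart of the linear variation theorems of \cite{DH} and \cite{CFM}. For compact leaves much more is known, since $X$ then splits after a finite \'etale cover \cite{DPPT}; see also \cite{Am} for fibrations by klt Calabi--Yau pairs. Neither result applies when $\omega$ has poles, and the leaves then do vary in general. The proof of (3) adapts the use of a closed $2$-form in \cite{DPPT}. The main tool for (1) and (2) is the following theorem of Campana and P\u aun \cite[Theorem 1.3]{CP}:
\begin{quote}
If $B$ is a simple normal crossing divisor on a projective manifold $V$ and $K_V+B$ is pseudo-effective, then every torsion-free quotient of a tensor power of $\Omega^1_V(\log B)$ has nonnegative degree on every movable curve class.
\end{quote}

\begin{theorem}\label{th2}
Let $X$ be a projective Poisson manifold whose leaves are algebraic and logarithmic. The following statements hold:
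\begin{enumerate}
\item The Hodge structures $\gr^W_iH^2(U_t)$ are locally constant on $T$, and have finite monodromy. In particular, a subgroup of finite index of $\pi_1(T)$ acts unipotently on $H^2(U_t)$.
\item The image of $[\omega_t]$ in $\gr^W_wH^2(U_t)$ is locally constant on $T$.
\item If $[\omega_t]\in H^2(U_t,\,\CC)$ is constant along a holomorphic disc in $T$, then the Poisson varieties $Y_t$ over this disc are all isomorphic.
\item If a general leaf has no nonzero logarithmic $2$-form of weight less than $w$, then a dense open subset of $X$ is a Poisson reduction.
\end{enumerate}
\end{theorem}

\begin{proof}
We start with an observation:
\begin{equation}\label{van}
\text{$\pi^r$ vanishes along every prime divisor $E\subset Y_t\setminus U_t$.}
\end{equation}
Otherwise $Y_t$ is symplectic near a general point of $E$. Let $h$ be a local equation of $E$ there, and let $g$ be a local function on $X$. The flow of $H_g$ preserves the locus of $X$ where the rank of $\pi$ drops, so it preserves $E$. Hence $H_h(g)=-H_g(h)$ vanishes on $E$. The nonzero vector field $H_h$ is tangent to $E$, and its integral curves in $E$ are thus contracted by $Y_t\to X$. This is impossible, because that map is finite.

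\textbf{(1) and (2).}\, Flatness of a subbundle or of a section can be tested on dense open subsets of algebraic curves in $T$, and after finite covers of these. So let $C$ be a smooth projective curve, $S\subset C$ a finite set, and $C\setminus S\to T$ a morphism. Let $U_C$ be the pullback of $U$, and $Y_C$ the normalization of its closure in $X\times C$. As above, $\pi$ is regular on $Y_C$, \emph{including the fibers over $S$}. This is where we use that $\pi$ is regular on a projective variety.

Enlarge $S$, replace $C$ by a finite cover, and apply semistable reduction \cite[Theorem 7.17]{KM}. We obtain a projective resolution $V\to Y_C$, with projection $g:V\to C$, such that the fibers of $g$ are reduced and $B=V\setminus U_C$ is a simple normal crossing divisor. It is the sum of $g^{-1}(S)$ and a horizontal divisor. Consider the vector bundle
$$\EEE\,=\,\Omega^1_V(\log B)\big/g^*\Omega^1_C(\log S)$$
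of rank $2r$. For a nonzero rational $1$-form $\tau$ on $C$, the top-degree form $\omega^r\wedge g^*\tau$ has at most simple poles along the horizontal components of $B$, and its other poles are vertical. So after adding sufficiently many general points to $S$, the class $K_V+B$ is effective.

Let $V^\circ\subset V$ be the open set on which $V\to Y_C$ is an isomorphism. The complement of its image has codimension at least two. Let $\Gamma\subset V^\circ$ be a general complete intersection curve of very ample divisors of $Y_C$. It is movable, it is finite over $C$, and it meets every divisor of $Y_C$.

The bivector $\pi$ is tangent to the fibers of $g$. At the generic point of a vertical divisor of $V^\circ$ it is therefore a regular section of $\bigwedge^2\EEE^\vee$. Together with \eqref{van}, this shows that $\pi^r$ is a regular section of $\det\EEE^\vee$ on $V^\circ$. Hence $\deg\EEE\vert_\Gamma\leqslant0$. The theorem of Campana and P\u aun gives the opposite inequality, so $\deg\EEE\vert_\Gamma=0$. This has two consequences.

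\begin{enumerate}
\item[(a)] The section $\pi^r$ of $\det\EEE^\vee$ has no zeros on $V^\circ$. So $\omega$ has no poles along the vertical divisors of $V^\circ$. Being logarithmic along the horizontal ones, it is a regular section of $\bigwedge^2\EEE$ on $V^\circ$.
\item[(b)] Every subsheaf of $\bigwedge^2\EEE$ has nonpositive degree on $\Gamma$. Indeed, $\bigwedge^2\EEE$ has degree zero, and its torsion-free quotients are quotients of $\Omega^1_V(\log B)^{\otimes2}$.
\end{enumerate}

Put $\GGG=g_*\bigwedge^2\EEE$. The form $\omega$ is a rational section of $\GGG$; let $\GGG'=\GGG+\OOO_C\cdot\omega$. By (a), evaluation gives a homomorphism $g^*\GGG'\to\bigwedge^2\EEE$ on $V^\circ$. Suppose that $\deg\GGG'>0$. Then the maximal destabilizing subbundle $\AAA\subset\GGG'$ is semistable of positive slope, hence ample. The image $\III$ of $g^*\AAA$ in $\bigwedge^2\EEE$ is nonzero, and $\III\vert_\Gamma$ is a quotient of an ample bundle, so it has positive degree. This contradicts (b). Consequently,
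\begin{equation}\label{deg}
\deg\GGG\,\leqslant\,\deg\GGG'\,\leqslant\,0.
\end{equation}

On the other hand, by \cite[\S5]{SZ} the groups $H^2(U_t)$ form an admissible variation of mixed Hodge structure on $C\setminus S$ with unipotent local monodromy, and $\GGG$ is the subbundle $F^2$ of its canonical extension. Admissibility implies that the weight filtration of $\GGG$ has graded pieces $\GGG_2,\,\GGG_3,\,\GGG_4$, where $\GGG_i$ is the subbundle $F^2$ of the canonical extension of the polarized variation $\gr^W_i$. Since $F^3=0$, Griffiths' curvature formula gives $\deg\GGG_i\geqslant0$, with equality only if $\GGG_i$ is a flat subbundle \cite{Pe}. Comparing with \eqref{deg}, we find that every $\GGG_i$ is flat and that $\GGG'=\GGG$.

Thus, on $T$, the subbundles $H^{2,0}\subset\gr^W_2$ and $H^{2,1}\subset\gr^W_3$ are flat. So are their complex conjugates, and the orthogonal complement $H^{1,1}$ of $H^{2,0}\oplus H^{0,2}$. The piece $\gr^W_4$ has pure type $(2,2)$. Hence the Hodge decomposition of each $\gr^W_i$ is flat. Its monodromy preserves a lattice and the Hodge metric, so it is finite. This proves (1).

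Since $\GGG'=\GGG$, the form $\omega$ defines a holomorphic section of $\GGG_w$ on the whole of $C$. The local monodromy of $\GGG_w$ is finite and unipotent, hence trivial. So $\GGG_w$ is a unitary flat bundle on the compact curve $C$, and all its holomorphic sections are flat. This proves (2).

\textbf{(3).}\, Pull $Y$ and $(Z,\,D)$ back to the disc, with coordinate $t$, keeping the same notation. Now let $\EEE$ be the bundle of relative logarithmic $1$-forms of $(Z,\,D)$ over the disc. Consider the exact sequence
$$0\,\longrightarrow\,dt\wedge\EEE\,\longrightarrow\,\Omega^2_Z(\log D)\,\longrightarrow\,\textstyle\bigwedge^2\EEE\,\longrightarrow\,0.$$
Its connecting homomorphism on direct images is the map $F^2\to F^1/F^2$ induced by the Gauss--Manin connection $\nabla$. This map kills $\omega$, so $\omega$ lifts to a section $\sigma$ of $\Omega^2_Z(\log D)$. We have $d\sigma=dt\wedge\tau$, where $\tau$ is a relative logarithmic $2$-form representing $\nabla_{\partial/\partial t}[\omega]=0$. Logarithmic forms inject into cohomology, so $\tau=0$ and $\sigma$ is closed.

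By \eqref{van}, the form $\omega$ is nondegenerate on $\EEE^\vee$ outside a subset of codimension two in $Y$. Outside this subset, $\partial/\partial t$ has a unique lift $v$ with $\iota_v\sigma=0$. Since $Y$ is normal, $v$ extends to a vector field on $Y$. Since $Y$ is proper over the disc, the flow of $v$ identifies the fibers $Y_t$. It preserves $\sigma$, hence $\pi$. These isomorphisms are algebraic by Chow's theorem.

\textbf{(4).}\, The hypothesis says that $F^2W_{w-1}=0$. If $w=2$, then $W_{w-1}=0$. If $w\geqslant3$, then $H^{2,0}(Z_t)=0$. If $w=4$, then moreover $\gr^W_3=H^{2,1}\oplus H^{1,2}=0$. In every case, by the Lefschetz $(1,1)$ theorem, $W_{w-1}$ is spanned by classes of divisors. Remove from $U$ finitely many divisors whose components span the N\'eron--Severi group of the geometric generic fiber of $Z$, and shrink $T$. We obtain an open subset $U'$ for which $W_{w-1}H^2(U_t)$ maps to zero in $H^2(U'_t)$. By (2), the derivatives of $[\omega_t]$ lie in $W_{w-1}$. Hence $[\omega_t]$ is locally constant in $H^2(U'_t)$, and Theorem \ref{th1}(3) applies.
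\end{proof}

\begin{remark}
The hypothesis of (4) holds in each of the following cases:
\begin{itemize}
\item $\omega_t$ is, up to a scalar, the only logarithmic $2$-form on the leaf;
\item $Z_t$ is rationally connected and $\omega_t$ has no double residues;
\item $Z_t$ is rationally connected and the components of $D_t$ have no holomorphic $1$-forms.
\end{itemize}
The first case includes all logarithmic leaves of dimension two. Indeed, by \eqref{van}, the ratio of a logarithmic $2$-form to $\omega_t$ is then a regular function on $Y_t$.
\end{remark}

\section{Projective Poisson manifolds which are not reductions}\label{ex}

We construct two Poisson manifolds. For the first, take $\CC^6$ with coordinates $x_i,\,y_i,\,z_i$ for $i=1,\,2$, and put
$$v_i\,=\,2y_i\frac{\partial}{\partial x_i}+(3x_i^2+1)\frac{\partial}{\partial y_i},\qquad
\pi_1\,=\,v_1\wedge\frac{\partial}{\partial z_1}+v_2\wedge\frac{\partial}{\partial z_2}+\frac{\partial}{\partial z_1}\wedge\frac{\partial}{\partial z_2}.$$
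The four vector fields involved commute, so $\pi_1$ is Poisson. Its coefficients have degree at most two, so it extends to $X_1=\PP^6$.

For the second, let $E=\CC/\ZZ[i]$, and let $(z,\,t)$ be the coordinates on the universal cover of $A=E\times E$. The Hermitian forms
$$h_1\big((z,t),(a,b)\big)\,=\,z\bar b+t\bar a,\qquad h_2\big((z,t),(a,b)\big)\,=\,-iz\bar b+it\bar a$$
have integral imaginary parts on $\ZZ[i]^2$. By the Appell--Humbert theorem they belong to line bundles $L_1,\,L_2$ on $A$. Let $u_1,\,u_2$ be the corresponding fiber coordinates over $\CC^2$. Put
$$X_2\,=\,\big(\PP(L_1\oplus\OOO_A)\times_A\PP(L_2\oplus\OOO_A)\big)\times\PP^1,$$
with coordinate $u_3$ on the last factor. A lattice vector $(a,\,b)$ changes $\log u_j$ by $c\,h_j((z,t),(a,b))$ plus a constant, where $c>0$ is the same for $j=1,\,2$. So the functions $s_\pm=\log u_1\mp i\log u_2$ transform by
\begin{equation}\label{aut}
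s_+\,\longmapsto\,s_++2c\,\bar a\,t+\text{const},\qquad s_-\,\longmapsto\,s_-+2c\,\bar b\,z+\text{const}.
\end{equation}
Therefore
\begin{equation}\label{om2}
\omega\,=\,dz\wedge ds_-+ds_+\wedge d\log u_3
\end{equation}
is a well-defined closed relative $2$-form for the projection $t:X_2\to E$. It is a nondegenerate logarithmic form with poles along the six divisors $u_j=0,\,\infty$. Its inverse is a Poisson structure $\pi_2$ on the projective fivefold $X_2$.

\begin{theorem}\label{th3}
The Poisson manifolds $(X_1,\,\pi_1)$ and $(X_2,\,\pi_2)$ have algebraic leaves, and the following statements hold:
\begin{enumerate}
\item No dense open subset of $(\PP^6,\,\pi_1)$ is a Poisson reduction, and the monodromy on the second cohomology of its leaves is not virtually unipotent.
\item The leaves of $(X_2,\,\pi_2)$ are logarithmic, but no dense open subset of $X_2$ is a Poisson reduction.
\end{enumerate}
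\end{theorem}

\begin{proof}
\textbf{(1).}\, The rank of $\pi_1$ is four, and $t_i=y_i^2-x_i^3-x_i$ are Casimir functions. So a general leaf is birational to $N_t=E_{t_1}\times E_{t_2}\times\PP^2$, where $E_s$ is the elliptic curve $y^2=x^3+x+s$. With $\eta_i=dx_i/2y_i$, we have
$$\omega\,=\,\eta_1\wedge dz_1+\eta_2\wedge dz_2-\eta_1\wedge\eta_2.$$
The first two terms are exact. Thus, on any sufficiently small $U$, the derivative of $[\omega_t]$ in $t_1$ is the restriction of
$$-[\nabla_{\partial/\partial t_1}\eta_1]\otimes[\eta_2]\ \in\ H^1(E_{t_1})\otimes H^1(E_{t_2})\ \subset\ H^2(N_t).$$
This class is nonzero for general $t$, because the family $E_s$ is not isotrivial. The kernel of the restriction from $H^2(N_t)$ to an open subset is spanned by divisor classes. When $E_{t_1}$ and $E_{t_2}$ are not isogenous, it meets $H^1(E_{t_1})\otimes H^1(E_{t_2})$ trivially. So the transcendental periods are not constant, and Theorem \ref{th1}(3) applies.

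The same argument shows that $H^1(E_{t_1})\otimes H^1(E_{t_2})$ embeds in the second cohomology of the leaf. The monodromy of the family $E_s$ has finite index in $\mathrm{SL}_2(\ZZ)$, which gives the last assertion.

\textbf{(2).}\, The general leaves are open in the fibers of $t$, and they are logarithmic by construction. Suppose that $\omega$ extends to a closed rational form $\sigma$. For general $t$, take a loop in the divisor $u_3=0$ of the fiber over $t$, lying over the period $a=1$ of $z$. Choose it to avoid the other poles of $\omega$ and of $\sigma$, and let $\gamma_t$ be a thin tube around it, varying continuously with $t$. By Stokes' theorem, $\int_{\gamma_t}\sigma$ is locally constant. But \eqref{aut} and \eqref{om2} show that $\int_{\gamma_t}\omega$ is a nonzero constant multiple of $2ct+\text{const}$. This contradiction and Theorem \ref{th1}(1) complete the proof.
\end{proof}

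\begin{remark}
On $X_2$ the form $\omega$ has weight $4$, while $dz\wedge ds_-$ has weight $3$. So the hypothesis in Theorem \ref{th2}(4) cannot be omitted. By Theorem \ref{th1}(2), both $X_1$ and $X_2$ do have algebraic realizations over a dense open subset, necessarily with non-isotropic fibers.
\end{remark}

\section{Poisson maps from compact symplectic manifolds}\label{cpt}

Finally we ask whether a realization can be compactified so that its symplectic form stays holomorphic. The leaves are not assumed to be algebraic here, and $\pi$ is allowed to have poles. The proof integrates powers of the symplectic form and of its conjugate over the fibers, in the spirit of \cite{Ma} and \cite[\S2]{DPPT}. Part (2) is an analogue, for rational Poisson maps, of Matsushita's theorem \cite{Ma} that the fibrations of a hyperk\"ahler manifold are Lagrangian.

\begin{theorem}\label{th4}
Let $M$ be a projective manifold with a generically nondegenerate holomorphic $2$-form $\Omega$. The following statements hold:
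\begin{enumerate}
\item If $\varphi:M\dashrightarrow X$ is a dominant Poisson map, then $\omega$ is the restriction of a holomorphic $2$-form on $X$. In particular, no such map exists if $\pi\neq0$ and $h^{2,0}(X)=0$.
\item If $h^{2,0}(M)=1$, then every Poisson subfield of $\CC(M)$ containing $\CC$ has either zero bracket or finite index.
\end{enumerate}
\end{theorem}

\begin{proof}
\textbf{(1).}\, Blowing up $M$, we may assume that $\varphi$ is a morphism. At a general point of $M$, put $\VVV=\ker d\varphi$. As in the proof of Theorem \ref{th1}(1), the space $\VVV^\perp$ has dimension $\dim X$ and is mapped onto $\FFF$. Hence $\VVV\cap\VVV^\perp$ has dimension $q$, and $\VVV+\VVV^\perp=d\varphi^{-1}(\FFF)$. Write $\dim\VVV=2m+q$, so that $\Omega\vert_\VVV$ has rank $2m$. On $d\varphi^{-1}(\FFF)$, the form $\Omega'=\Omega-\varphi^*\omega$ has $\VVV^\perp$ in its kernel. So it has rank $2m$, and $\Omega'^{\,m+1}=0$. Thus
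\begin{equation}\label{pow}
\Omega^{m+1}\,\equiv\,(m+1)\,\varphi^*\omega\wedge\Omega^m\pmod{\varphi^*\omega^2}\qquad\text{on }d\varphi^{-1}(\FFF).
\end{equation}
By continuity, this holds over the whole open set of $X$ where $\pi$ is regular of rank $2r$ and over which $\varphi$ is smooth.

Choose a K\"ahler form $\kappa$ on $M$, and consider the closed currents
$$\sigma\,=\,\varphi_*\big(\Omega^{m+1}\wedge\overline\Omega{}^{\,m}\wedge\kappa^q\big),\qquad
\nu\,=\,\varphi_*\big(\Omega^{m}\wedge\overline\Omega{}^{\,m}\wedge\kappa^q\big).$$
The first has type $(2,0)$, so it is a holomorphic $2$-form. The second has degree zero, so it is a constant. It is positive, because $\Omega^m$ is nonzero on a general fiber. Now restrict to the preimage of a small piece of a general leaf, and integrate over the fibers using \eqref{pow}. The multiples of $\varphi^*\omega^2$ contribute nothing, for degree reasons. We get $\sigma\vert_\FFF=(m+1)\,\nu\,\omega$, as required.

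\textbf{(2).}\, The subfield is finitely generated, so it is the function field of a projective manifold $X$ with a rational Poisson structure. Suppose that its bracket is nonzero. By (1), there is a nonzero holomorphic $2$-form $\sigma$ on $X$. Its pullback is a nonzero multiple of $\Omega$, so it is generically nondegenerate. Hence $\dim X=\dim M$.
\end{proof}

\begin{thebibliography}{MMMMM}

\bibitem[Am]{Am} Ambro, F.: {\em The moduli b-divisor of an lc-trivial fibration}, Compositio Math. {\bf 141} (2005), 385--403.

\bibitem[BM]{BM} Biswas, I. and Markushevich, D.: {\em Symplectic moduli space of 1-dimensional sheaves on Poisson surfaces}, arXiv preprint (2024).

\bibitem[Bo]{Bo} Bottacin, F.: {\em Poisson structures on moduli spaces of sheaves over Poisson surfaces}, Invent. Math. {\bf 121} (1995), 421--436.

\bibitem[BX]{BX} Broka, D. and Xu, P.: {\em Symplectic realizations of holomorphic Poisson manifolds}, Math. Res. Lett. {\bf 29} (2022), 903--944.

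\bibitem[CP]{CP} Campana, F. and P\u aun, M.: {\em Foliations with positive slopes and birational stability of orbifold cotangent bundles}, Publ. Math. IH\'ES {\bf 129} (2019), 1--49.

\bibitem[CFLSW]{CFLSW} Chen, S., Feng, R., Li, Z., Singer, M. F. and Watt, S. M.: {\em Telescopers for differential forms with one parameter}, arXiv:2101.06576.

\bibitem[CFM]{CFM} Crainic, M., Fernandes, R. L. and Mart\'{\i}nez Torres, D.: {\em Regular Poisson manifolds of compact types}, Ast\'erisque {\bf 413} (2019).

\bibitem[DD]{DD} Dazord, P. and Delzant, T.: {\em Le probl\`eme g\'en\'eral des variables actions-angles}, J. Differential Geom. {\bf 26} (1987), 223--251.

\bibitem[De]{De} Deligne, P.: {\em Th\'eorie de Hodge II}, Publ. Math. IH\'ES {\bf 40} (1971), 5--57.

\bibitem[DPPT]{DPPT} Druel, S., Pereira, J. V., Pym, B. and Touzet, F.: {\em A global Weinstein splitting theorem for holomorphic Poisson manifolds}, Geom. Topol. {\bf 26} (2022), 2831--2853.

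\bibitem[DH]{DH} Duistermaat, J. J. and Heckman, G. J.: {\em On the variation in the cohomology of the symplectic form of the reduced phase space}, Invent. Math. {\bf 69} (1982), 259--268.

\bibitem[Go]{Go} Gotay, M. J.: {\em On coisotropic imbeddings of presymplectic manifolds}, Proc. Amer. Math. Soc. {\bf 84} (1982), 111--114.

\bibitem[GKKP]{GKKP} Greb, D., Kebekus, S., Kov\'acs, S. J. and Peternell, T.: {\em Differential forms on log canonical spaces}, Publ. Math. IH\'ES {\bf 114} (2011), 87--169.

\bibitem[Kal]{Kal} Kaledin, D.: {\em Normalization of a Poisson algebra is Poisson}, Proc. Steklov Inst. Math. {\bf 264} (2009), 70--73.

\bibitem[Kar]{Kar} Karasev, M. V.: {\em Analogues of the objects of Lie group theory for nonlinear Poisson brackets}, Math. USSR-Izv. {\bf 28} (1987), 497--527.

\bibitem[KM]{KM} Koll\'ar, J. and Mori, S.: Birational geometry of algebraic varieties, Cambridge University Press, Cambridge, 1998.

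\bibitem[Li1]{Li1} Lipshitz, L.: {\em The diagonal of a D-finite power series is D-finite}, J. Algebra {\bf 113} (1988), 373--378.

\bibitem[Li2]{Li2} Lipshitz, L.: {\em D-finite power series}, J. Algebra {\bf 122} (1989), 353--373.

\bibitem[Ma]{Ma} Matsushita, D.: {\em On fibre space structures of a projective irreducible symplectic manifold}, Topology {\bf 38} (1999), 79--83; Addendum, {\bf 40} (2001), 431--432.

\bibitem[MPS]{MPS} Matviichuk, M., Pym, B. and Schedler, T.: {\em Holonomic Poisson geometry of Hilbert schemes}, arXiv:2212.14763.

\bibitem[Pe]{Pe} Peters, C. A. M.: {\em A criterion for flatness of Hodge bundles over curves and geometric applications}, Math. Ann. {\bf 268} (1984), 1--19.

\bibitem[Se]{Se} Serre, J.-P.: {\em Morphismes universels et diff\'erentielles de troisi\`eme esp\`ece}, S\'eminaire Claude Chevalley {\bf 4} (1958--1959), expos\'e 11.

\bibitem[SZ]{SZ} Steenbrink, J. and Zucker, S.: {\em Variation of mixed Hodge structure I}, Invent. Math. {\bf 80} (1985), 489--542.

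\bibitem[We]{We} Weinstein, A.: {\em Symplectic groupoids and Poisson manifolds}, Bull. Amer. Math. Soc. {\bf 16} (1987), 101--104.

\end{thebibliography}
\end{document}
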